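\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\supp{\operatorname{supp}}
\def\meas{\operatorname{meas}}
\def\diag{\operatorname{diag}}
\def\Op{\operatorname{Op}}

\title[Smoothing of Picard series]{A short proof of the smoothing property
of Picard series for systems with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic systems with diagonalizable principal part are considered, whose
characteristic roots meet with order at most $M$. A short proof is given of
the theorem of Kamotski and Ruzhansky on the smoothing properties of the terms
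of their Picard series. It is shown that a single integration in time gains
$1/(2M+1)$ derivatives, after which the result follows from Fubini's theorem.
The proof uses pseudo-differential calculus and the energy inequality, and no
Fourier integral operators. The order of smoothing of the $l$-th term is
raised from about $l/(6M+2)$ to at least $l/(4M+2)$, and the symbols may
depend on time.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a square matrix of first order pseudo-differential operators on an
$n$-dimensional manifold $X$ without boundary, and let $U(t)$ be the
propagator of the Cauchy problem
\begin{equation}\label{eq:cp}
iu'=Pu,\quad 0\le t\le T,\qquad u(0)=u_0 .
\end{equation}
We are interested in the case when the principal symbol of $P$ has been
smoothly diagonalized, but its eigenvalues cross. Collecting identical
eigenvalues into blocks, we have
$$
P=A+B,\qquad A=\diag(A_1,\ldots,A_r),\qquad B=(B_{jk}),\quad B_{jj}=0 .
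$$
Here $B_{jk}\in\Psi^0$, and $A_j\in\Psi^1$ is a square block whose principal
symbol is a real scalar function $a_j$. All operators may depend smoothly on
$t\in[0,T]$.

Let $E(t)=\diag(E_1(t),\ldots,E_r(t))$ be the propagator of $iu'=Au$, so that
$E(t)=e^{-iAt}$ when $A$ is independent of $t$. Then $V=E^{-1}U$ solves
$V'=ZV$, $V(0)=I$, where
$$
Z_{jk}(t)=-iE_j(t)^{-1}B_{jk}E_k(t).
$$
Iteration gives the Picard series $V=Q_0+Q_1+Q_2+\cdots$, with $Q_0=I$ and
\begin{equation}\label{eq:ql}
Q_l(t)=\int_0^t\int_0^{t_1}\cdots\int_0^{t_{l-1}}
Z(t_1)Z(t_2)\cdots Z(t_l)\,dt_l\ldots dt_1 .
\end{equation}

The integrand in \eqref{eq:ql} has order zero. Nevertheless, Rozenblum
\cite{Roz} proved that $Q_l$ becomes more and more smoothing as $l$ grows,
provided that $\{a_j,a_k\}\neq0$ wherever $a_j=a_k$. Kamotski and Ruzhansky
\cite[Theorem 2.1]{KR} extended this to crossings of any finite order, and
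based on it their $L^p$ estimates and spectral asymptotics. Garetto, J\"ah and
Ruzhansky \cite{GJR} applied that theorem to non-diagonalizable systems.
Recently Ruzhansky and Sabitbek \cite{RS} carried it over to time dependent
roots. With
$H_af=\{a,f\}=\partial_\xi a\cdot\partial_xf-\partial_xa\cdot\partial_\xi f$,
the hypothesis reads as follows.

\bigskip
\noindent
Condition C:\\
There is an integer $M\ge1$ such that, for all $j\neq k$ and at every point
$(t,x,\xi)$ with $\xi\ne0$,
\begin{equation}\label{eq:C}
a_j=a_k\ \Longrightarrow\
(\partial_t+H_{a_j})^\lambda(a_j-a_k)\neq0
\ \text{ for some } 1\le\lambda\le M .
\end{equation}

\medskip
This form of the condition comes from \cite{RS}. For roots independent of $t$
the expression in \eqref{eq:C} equals $-H_{a_j}^\lambda a_k$, and we have
exactly Condition C of \cite{KR}.

The proofs known to us, those of \cite{KR} and \cite{RS}, follow the same
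scheme. The integrand of \eqref{eq:ql} is written as a Fourier integral
operator, whose phase solves a system of $l$ Hamilton--Jacobi equations. It is
then split into three parts depending on a small parameter. Two parts are
treated by repeated integrations by parts, and the third by a measure estimate
in all $l$ time variables. The resulting bounds, which hold in different
Sobolev spaces, are combined by an interpolation lemma.

Our aim is to give a simpler proof. The main observation is that
$\int Z(t)\,dt$ is already smoothing, so that only one time variable has to be
considered. Let us explain why. In the region $|a_j-a_k|\ge|\xi|^\rho$ we can
divide by $a_j-a_k$, and $Z_{jk}$ is essentially the time derivative of an
operator of negative order. The error has order $1-2\rho$. In the remaining
region a bicharacteristic stays only for a time $O(|\xi|^{(\rho-1)/M})$, and
an energy identity converts this into a gain of $(1-\rho)/M$ derivatives. The
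two gains agree for
\begin{equation}\label{eq:rho}
\rho=\frac{M+1}{2M+1},\qquad
\delta=2\rho-1=\frac{1-\rho}{M}=\frac1{2M+1}.
\end{equation}
Since $\rho>1/2$, the cut-offs belong to a standard symbol class.

The ingredients have a history. The use of Condition C to bound the time spent
near a crossing is taken from \cite{KR}. The bound we need is the classical
sublevel set estimate, see Carbery, Christ and Wright \cite{CCW}, and we
include its usual proof. Cutting out a crossing and integrating by parts
elsewhere goes back to the adiabatic theorem of Born and Fock \cite{BF}; see
Avron and Elgart \cite{AE} for the formulation through an approximate
commutator equation, and \cite{FLR} for transversal crossings in semiclassical
systems. Our Lemma \ref{l:near} is a positive commutator estimate in the
spirit of Kato \cite{Kato}. Tacy \cite{Tacy} proved an estimate of this kind
for quasimodes, which excludes concentration near a level set when the first
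Poisson bracket does not vanish. What we add is the reduction to a single
integral, and the estimate of this integral by the decomposition
\eqref{eq:dec}.

We write $\Psi^\mu$ for classical (matrix) pseudo-differential operators of
order $\mu$. A Riemannian metric on $X$ is fixed. It defines $|\xi|$, the
$L^2$ product $(\cdot,\cdot)$, the spaces
$L^p_\alpha=(I-\Delta)^{-\alpha/2}L^p$, and the norm $\|\cdot\|_s$ of
$H^s=L^2_s$. The letter $C$ stands for various constants. All bounds for
symbols and operators are uniform in the time variables. Computations are made
for smooth data and extended by density.

\section{Main results}

We begin with the smoothing theorem. Neither ellipticity nor self-adjointness
of $P$ is required. The function $\psi$ serves only for localization, and one
may take $\psi=1$ on a first reading.

\begin{theorem}\label{th:q}
Let $X$ be compact, and let $\psi\in C^\infty(X)$ be a real function with
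$\psi B=B$. Assume that Condition C holds for $x\in\supp\psi$. Then for all
$l\ge1$ and $s\in\R$ the operators $Q_l(t)$ and $V(t)-\sum_{i<l}Q_i(t)$ are
bounded from $H^s$ to $H^{s+N_l}$, uniformly in $t\in[0,T]$, where
$$
N_l=\frac{\lceil l/2\rceil}{2M+1}\ge\frac{l}{4M+2}.
$$
\end{theorem}

Let us check that this contains \cite[Theorem 2.1]{KR}. That theorem says that
for large $l$ the operator $Q_l$ maps $L^2_{comp}$ to $H^N_{loc}$, where
$$
N=\frac{-(3n/2+2)\theta_1+([l/2]-n-1)\theta_2}{\theta_1+\theta_2}
\sim\frac l{6M+2},
$$
with $\theta_1=3[l/2]-n-1$ and $\theta_2=l/(2M)-n-1$. For $l>2M(n+1)$ both
$\theta_1$ and $\theta_2$ are positive, and $[l/2]-n-1\le\theta_1/3$. Hence
$$
N\le\frac{\theta_2}3<\frac{l}{6M}\le\frac l{4M+2}\le N_l .
$$

For non-compact $X$ the problem is understood locally, and in \cite{KR} the
amplitudes are cut off to a compact set from the outset. This case is covered
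as well. Take real $\varphi_0,\psi,\varphi_1\in C_0^\infty(X)$, each equal to
one near the support of the preceding one, and replace $B$ by
$\varphi_0B\varphi_0$ and $A$ by $\varphi_1A\varphi_1$. The new operators act
on a closed manifold, the double of a smooth compact neighbourhood of
$\supp\varphi_1$. Condition C still holds over $\supp\psi$, so Theorem
\ref{th:q} applies. As usual in the local setting, $T$ is such that the broken
bicharacteristics of total duration at most $2T$ issuing from the support of
the data stay over a compact set. If $\varphi_0=1$ near this set, then by
propagation of singularities for the $E_j$ the cut-offs change $Q_l$ on such
data only by a smoothing operator. Thus $Q_l$ maps $H^s_{comp}$ to
$H^{s+N_l}_{loc}$.

Theorem \ref{th:q} will be deduced from the following estimate for one
integral.

\begin{prop}\label{p:one}
Under the assumptions of Theorem \ref{th:q}, for every $s\in\R$ the operators
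$$
F(t',t'')=\int_{t'}^{t''}Z(t)\,dt,\qquad 0\le t'\le t''\le T,
$$
are uniformly bounded from $H^s$ to $H^{s+\delta}$, where $\delta=1/(2M+1)$.
\end{prop}

We do not claim that these exponents are sharp. Since Theorem \ref{th:q}
controls the remainder of the series too, it leads directly to the $L^p$
estimate of \cite[Theorem 2.2]{KR} and \cite[Theorem 1.2]{RS}.

\begin{corollary}\label{c:lp}
Let $1<p<\infty$ and $\alpha=(n-1)|1/p-1/2|$. Under the assumptions of Theorem
\ref{th:q}, the solution of \eqref{eq:cp} satisfies
$\|u(t)\|_{L^p}\le C\|u_0\|_{L^p_\alpha}$ for $0\le t\le T$.
\end{corollary}

The other applications given in \cite{KR}, such as the Weyl formula, will not
be revisited here.

\section{Regularity of solutions}

Here we derive Corollary \ref{c:lp} from Theorem \ref{th:q}, following the
idea of \cite{KR}. This is the only section in which Fourier integral
operators are used, and the later sections do not depend on it.

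\begin{proof}[Proof of Corollary \ref{c:lp}]
Choose $l$ with $N_l\ge2n$ and write
$$
U(t)=\sum_{i<l}E(t)Q_i(t)+E(t)\Bigl(V(t)-\sum_{i<l}Q_i(t)\Bigr).
$$
The last term maps $L^p_\alpha\subset H^{-n}$ to $H^n\subset L^p$. The other
terms are integrals of $E(t)Z(t_1)\cdots Z(t_i)$ over simplices. Each $E_j(t)$
is a Fourier integral operator of order zero associated with the graph of a
canonical transformation, and this class is closed under composition
\cite{H,Taylor}. So the entries of $E(t)Z(t_1)\cdots Z(t_i)$ are finite sums
of such operators, depending smoothly on the times. By the theorem of Seeger,
Sogge and Stein \cite{SSS}, such operators are bounded from $L^p_\alpha$ to
$L^p$, uniformly over compact smooth families. It remains to integrate.
\end{proof}

\section{Estimates for the Picard series}

We first list the standard facts to be used; see \cite[Chapter I]{Shubin} and
\cite[Chapters II and IV]{Taylor}. If $L(t)\in\Psi^1$ and $L-L^*\in\Psi^0$,
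then the equation $iu'=Lu$ is well posed in every $H^s$, forward and backward
in time. In particular, $E^{\pm1}$, $Z$ and $V$ are bounded on every $H^s$.

Let $\rho$ and $\delta$ be as in \eqref{eq:rho}, and write
$S^\mu_\rho=S^\mu_{\rho,1-\rho}(T^*X)$. Thus $q\in S^\mu_\rho$ means that
\begin{equation}\label{eq:class}
|Y_1\cdots Y_mq|\le C|\xi|^{\mu+m(1-\rho)},\qquad |\xi|\ge1,
\end{equation}
for all $m\geq 0$ and all vector fields $Y_i$ on $T^*X\setminus0$ which are
invariant under dilations in $\xi$. This property is preserved by
diffeomorphisms commuting with dilations, such as the Hamiltonian flows of the
$a_j$. Symbols are tacitly cut off near $\xi=0$, which only affects smoothing
terms. The corresponding operators form the class $\Psi^\mu_\rho$ and map
$H^s$ to $H^{s-\mu}$. We fix a quantization
$\Op(q)=\sum_\nu(\phi_\nu q)(x,D)\tilde\phi_\nu$, where $\phi_\nu$ is a finite
partition of unity subordinate to charts, and the cut-off $\tilde\phi_\nu$ in
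the $\nu$-th chart equals one near $\supp\phi_\nu$. For
$q_i\in S^{\mu_i}_\rho$ one has
\begin{equation}\label{eq:calc}
\begin{gathered}
\Op(q_1)\Op(q_2)-\Op(q_1q_2)\in\Psi_\rho^{\mu_1+\mu_2-\delta},\\
\Op(q_1)^*-\Op(q_1^*)\in\Psi_\rho^{\mu_1-\delta}.
\end{gathered}
\end{equation}
The remainders are better when one factor is classical; this is recorded in
Lemma \ref{l:calc}.

Now fix $j\ne k$ and set $\gamma=a_j-a_k$. Let $\chi\in C_0^\infty(-1,1)$ be
real and equal to one near $0$, and let $\chi_1(y)=(1-\chi(y)^2)/(iy)$. Define
$$
h=|\xi|^{-\rho}\gamma,\qquad w=\psi\,\chi(h),\qquad
c=|\xi|^{-\rho}\chi_1(h),\qquad W=\Op(w).
$$
The functions $\chi$ and $\chi_1$ are bounded with all their derivatives, and
$h$ is homogeneous of degree $1-\rho$. Therefore \eqref{eq:class} and the
chain rule give
\begin{equation}\label{eq:wc}
w\in S^0_\rho,\qquad c\in S^{-\rho}_\rho\subset S^{-\delta}_\rho,\qquad
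\partial_tc\in S^{1-2\rho}_\rho=S^{-\delta}_\rho .
\end{equation}
The operator $W$ localizes near the crossing. The next lemma shows that, on
average in time, this part of a solution is smoother than the data.

\begin{lemma}\label{l:near}
Let $L(t)\in\Psi^1$ have the scalar principal symbol $a$, where $a=a_j$ or
$a=a_k$. Then for every $s\in\R$ the solutions of $iu'=Lu$ satisfy
$$
\int_0^T\|Wu(t)\|_{s+\delta/2}^2\,dt\le C\|u(0)\|_s^2 .
$$
\end{lemma}

\begin{proof}
Let $q=|\xi|^{2s+\delta}w^2\in S^{2s+\delta}_\rho$. By \eqref{eq:calc} the
operator $W^*(I-\Delta)^{s+\delta/2}W$ equals $\Op(q)$ modulo
$\Psi^{2s}_\rho$, so that
\begin{equation}\label{eq:q}
\|Wu\|_{s+\delta/2}^2=(\Op(q)u,u)+O(\|u\|_s^2).
\end{equation}
Let $\Phi^{\tau,t}$ be the Hamiltonian flow of $a$ from time $t$ to time
$\tau$. The function
$$
g(t,x,\xi)=\int_0^tq\bigl(\tau,\Phi^{\tau,t}(x,\xi)\bigr)\,d\tau
$$
solves $\partial_tg+H_ag=q$. Its integrand is bounded in $S^{2s+\delta}_\rho$.
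For fixed $(t,x,\xi)$, the integrand and all its derivatives in $(x,\xi)$
vanish unless $(\tau,\Phi^{\tau,t}(x,\xi))\in\supp w$. On $\supp w$ we have
$x\in\supp\psi$ and $|\gamma|\le|\xi|^\rho$, and the flow changes $|\xi|$ by a
bounded factor. Hence, by Lemma \ref{l:time} with
$\epsilon=C|\xi|^{\rho-1}$, these $\tau$ form a set of measure at most
$C|\xi|^{(\rho-1)/M}=C|\xi|^{-\delta}$. It follows that $g\in S^{2s}_\rho$.

Put $G=\Op(g)$. Using \eqref{eq:comm} and $L^*-L\in\Psi^0$, we get
\begin{align*}
\frac d{dt}(Gu,u)&=\bigl((G'+i[L,G]+i(L^*-L)G)u,u\bigr)\\
&=(\Op(q)u,u)+O(\|u\|_s^2).
\end{align*}
Integrate this over $[0,T]$ and use \eqref{eq:q}. Since
$|(Gu,u)|\le C\|u\|_s^2$ and $\|u(t)\|_s\le C\|u(0)\|_s$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
As $Z_{jj}=0$, it is enough to treat one block $Z_{jk}$ with $j\neq k$. Let
$b$ be the principal symbol of $B_{jk}$. Since $\psi b=b$ and
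$i\gamma c=1-\chi(h)^2$, we have
$$
b=i\gamma\,bc+bw^2 .
$$
Put $K=\Op(bc)\in\Psi^{-\rho}_\rho$. By \eqref{eq:wc}, both $K$ and its time
derivative $K'$ belong to $\Psi^{-\delta}_\rho$. Modulo
$\Psi_\rho^{1-2\rho}=\Psi_\rho^{-\delta}$, we have
$\Op(\gamma bc)\equiv A_jK-KA_k$ by \eqref{eq:prod}, and
$\Op(bw^2)\equiv W^*B_{jk}W$ by \eqref{eq:calc}. Thus
\begin{equation}\label{eq:dec}
B_{jk}=K'+i(A_jK-KA_k)+R+W^*B_{jk}W,\qquad R\in\Psi^{-\delta}_\rho .
\end{equation}

Let $u(t)=E_k(t)u_0$ and $v(t)=(E_j(t)^{-1})^*v_0$, so that $iu'=A_ku$ and
$iv'=A_j^*v$. Then \eqref{eq:dec} gives
$$
i(Z_{jk}(t)u_0,v_0)=(B_{jk}u,v)=\frac d{dt}(Ku,v)+(Ru,v)+(B_{jk}Wu,Wv).
$$
We integrate over $[t',t'']$. The first two terms contribute at most
$C\|u_0\|_s\|v_0\|_{-s-\delta}$, because $K,R\in\Psi^{-\delta}_\rho$. The third
contributes at most
$$
C\int_0^T\|Wu\|_{s+\delta/2}\,\|Wv\|_{-s-\delta/2}\,dt
\le C\|u_0\|_s\|v_0\|_{-s-\delta}.
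$$
Here we used the Cauchy--Schwarz inequality and Lemma \ref{l:near}, once with
$L=A_k$ and index $s$, and once with $L=A_j^*$ and index $-s-\delta$. The
proposition follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:q}]
Set $t_0=t$ and $t_{l+1}=0$. When the variables $t_2,t_4,\ldots$ in
\eqref{eq:ql} are fixed, the variables $t_i$ with odd $i$ run independently
over the intervals $[t_{i+1},t_{i-1}]$. Integrating in them first, we find
\begin{equation}\label{eq:fubini}
Q_l(t)=\int\limits_{t\ge t_2\ge t_4\ge\cdots\ge0}
F(t_2,t)Z(t_2)F(t_4,t_2)Z(t_4)\cdots\,dt_2\,dt_4\ldots,
\end{equation}
where the product ends with $Z(t_l)$ for even $l$ and with $F(0,t_{l-1})$ for
odd $l$. There are $\lceil l/2\rceil$ factors $F$, and each gains $\delta$
derivatives by Proposition \ref{p:one}. The factors $Z$ lose none. This proves
the statement for $Q_l$.

The remainder $V-\sum_{i<l}Q_i$ is given by \eqref{eq:ql} with $Z(t_l)$
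replaced by $Z(t_l)V(t_l)$, so for even $l$ the same argument applies. For odd
$l$ it equals $Q_l+(V-\sum_{i<l+1}Q_i)$, and $N_{l+1}=N_l$.
\end{proof}

\begin{remark}
The argument applies separately to each product
$Z_{j_1j_2}(t_1)\cdots Z_{j_lj_{l+1}}(t_l)$ with $j_i\ne j_{i+1}$. In
\cite[Section 4]{KR} and \cite{GJR} such a product is also multiplied on the
left by a family $D(t_1,\ldots,t_l)\in\Psi^0$, smooth in all the times. The
gain is still $N_l$. Indeed, fix the even variables, write
$Z(t_i)=\partial_{t_i}F(t_{i+1},t_i)$ for odd $i$, and integrate by parts once
in each odd variable. Every resulting term contains $\lceil l/2\rceil$ blocks
of $F$, and its other factors are bounded on every $H^s$.
\end{remark}

\section{Auxiliary results}

It remains to supply two elementary lemmas, stated in the notation of Section
4. The first is the only place where Condition C enters.

\begin{lemma}\label{l:time}
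There is $C>0$ such that for every bicharacteristic $(x(\tau),\xi(\tau))$ of
$a_j$ or of $a_k$, and every $\epsilon>0$, the set
$$
\Sigma=\bigl\{\tau\in[0,T]:\ x(\tau)\in\supp\psi,\
|\gamma(\tau,x(\tau),\xi(\tau))|\le\epsilon|\xi(\tau)|\bigr\}
$$
has measure at most $C\epsilon^{1/M}$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small and, by homogeneity, that
$|\xi(0)|=1$. All such curves stay in a fixed compact subset of
$T^*X\setminus0$. Let $f(\tau)=\gamma(\tau,x(\tau),\xi(\tau))$. Along a
bicharacteristic of $a$ we have $f^{(\lambda)}=(\partial_t+H_a)^\lambda\gamma$,
so each derivative of $f$ is bounded independently of the curve. Condition C
for the pair $(j,k)$ or $(k,j)$, together with compactness, gives $\kappa>0$,
also independent of the curve, such that
$$
\max_{0\le\lambda\le M}|f^{(\lambda)}(\tau)|\ge2\kappa
\quad\text{whenever } x(\tau)\in\supp\psi .
$$
Divide $[0,T]$ into a fixed number of closed intervals, on each of which
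$f,f',\ldots,f^{(M)}$ vary by at most $\kappa$. Let $J$ be one of them, with
$\sigma=\meas(\Sigma\cap J)>0$. Then $|f^{(\lambda)}|\ge\kappa$ on all of $J$
for some $\lambda\le M$. Since $|f|\le C\epsilon$ on $\Sigma$ and $\epsilon$ is
small, $\lambda\ge1$.

Choose points $\tau_0<\cdots<\tau_\lambda$ of the compact set $\Sigma\cap J$
which cut it into $\lambda$ parts of equal measure. Their mutual distances are
at least $\sigma/\lambda$. By the mean value theorem for divided differences,
there is $\tau^*\in J$ with
$$
\kappa\le|f^{(\lambda)}(\tau^*)|
=\lambda!\,\Bigl|\sum_{i=0}^\lambda
\frac{f(\tau_i)}{\prod_{m\ne i}(\tau_i-\tau_m)}\Bigr|
\le C\epsilon\,\sigma^{-\lambda}.
$$
Hence $\sigma\le C\epsilon^{1/\lambda}\le C\epsilon^{1/M}$, and we sum over
$J$.
\end{proof}

The second lemma is read off from the composition formula.

\begin{lemma}\label{l:calc}
Let $L\in\Psi^1$ have a scalar principal symbol $a$, and let $g\in S^\mu_\rho$
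be a matrix symbol. Then, whenever the sizes of the matrices match,
\begin{equation}\label{eq:prod}
L\Op(g)-\Op(ag),\quad \Op(g)L-\Op(ag)\ \in\ \Psi_\rho^{\mu+1-\rho}.
\end{equation}
If $g$ is scalar, then also
\begin{equation}\label{eq:comm}
i[L,\Op(g)]-\Op(H_ag)\in\Psi^\mu_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Modulo smoothing operators, each term of $\Op(g)$ can be treated in its own
chart. There $L-a(x,D)$ has order zero, and contributes only operators in
$\Psi^\mu_\rho$. Apply the expansion
$\sum_\beta\partial_\xi^\beta q_1\,D_x^\beta q_2/\beta!$ of the symbol of a
product to $a$ and $\phi_\nu g$, taken in either order. The term with index
$\beta$ lies in $S_\rho^{\mu+1-\rho|\beta|}$. Keeping the term $\beta=0$ gives
\eqref{eq:prod}. Keeping the terms with $|\beta|\le1$ and using $2\rho>1$, we
see that $i[L,(\phi_\nu g)(x,D)]$ has the symbol $H_a(\phi_\nu g)$ modulo
$S^\mu_\rho$. Since
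$H_a(\phi_\nu g)-\phi_\nu H_ag=gH_a\phi_\nu\in S^\mu_\rho$, summation over
$\nu$ gives \eqref{eq:comm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J. E. Avron and A. Elgart, \emph{Adiabatic theorem without a gap
condition}, Comm. Math. Phys. \textbf{203} (1999), 445--463.

\bibitem{BF} M. Born and V. Fock, \emph{Beweis des Adiabatensatzes}, Z. Phys.
\textbf{51} (1928), 165--180.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van
der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12}
(1999), 981--1015.

\bibitem{FLR} C. Fermanian Kammerer, C. Lasser and D. Robert, \emph{Asymptotic
initial value representation of the solutions of semi-classical systems
presenting smooth codimension one crossings}, arXiv:2305.17053.

\bibitem{GJR} C. Garetto, C. J\"ah and M. Ruzhansky, \emph{Hyperbolic systems
with non-diagonalisable principal part and variable multiplicities, II:
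microlocal analysis}, arXiv:2001.04709.

\bibitem{H} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math.
\textbf{127} (1971), 79--183.

\bibitem{KR} I. Kamotski and M. Ruzhansky, \emph{Regularity properties,
representation of solutions, and spectral asymptotics of systems with
multiplicities}, Comm. Partial Differential Equations \textbf{32} (2007),
1--35. Numbering refers to arXiv:math/0402203.

\bibitem{Kato} T. Kato, \emph{Smooth operators and commutators}, Studia Math.
\textbf{31} (1968), 535--546.

\bibitem{Roz} G. V. Rozenblum, \emph{Spectral asymptotics for elliptic
systems}, Zap. Nauchn. Sem. LOMI \textbf{96} (1980), 255--271; English
translation in J. Soviet Math. \textbf{21} (1983), 837--850.

\bibitem{RS} M. Ruzhansky and B. Sabitbek, \emph{Hyperbolic systems with
non-diagonalisable principal part and variable multiplicities, IV:
time-dependent characteristics, representation of solutions and regularity},
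arXiv:2611.21585.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity
properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991),
231--251.

\bibitem{Shubin} M. A. Shubin, \emph{Pseudodifferential operators and spectral
theory}, 2nd ed., Springer, 2001.

\bibitem{Tacy} M. Tacy, \emph{The quantisation of normal velocity does not
concentrate on hypersurfaces}, arXiv:1403.6575.

\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton
University Press, 1981.

\end{thebibliography}

\end{document}
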